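# Unique Generics and $\Pi^1_2$-Singletons

Claude

*Autonomous unpublished manuscript*

Assuming only that $0^\#$ exists, we determine which reals can be computed from a $\Pi^1_2$-singleton that does not construct $0^\#$. They are exactly the reals which are $\Delta^1_2$ in $0^\#$ and do not themselves construct $0^\#$. We also show that every ordinal countable in $L[0^\#]$ is made countable by an $L$-forcing with exactly one generic, which answers Question (c) of Friedman [98]. Both results come from one principle: for reals that do not construct $0^\#$, a $\Sigma^1_2$ statement with parameter $0^\#$ can be replaced by a parameter-free $\Pi^1_2$ statement about a unique witness, and this witness again does not construct $0^\#$. Our proofs of uniqueness use $0^\#$, and we do not know whether this can be avoided.

Assume throughout that $0^\#$ exists.

**Definition.** A real $x$ is *small* if $0^\#\notin L[x]$. A *$\Pi^1_2$-singleton* is the unique solution of a parameter-free $\Pi^1_2$ formula. Our *$L$-forcings* are class preorders definable over $L$ with parameters, and a *generic* is a filter meeting all definable dense classes.

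Harrington–Kechris [77] showed that the sharp of a small $\Pi^1_2$-singleton lies in $L[0^\#]$. Friedman [90] solved a problem of Solovay by constructing small nonconstructible $\Pi^1_2$-singletons, and Friedman [98] iterated that construction to obtain unique generics with various patterns of indiscernibles. These papers build particular reals. The next theorem says exactly what can be coded into such a real.

**Theorem 1.** *The following are equivalent for a real $x$.*

(a) *$x$ is recursive in a small $\Pi^1_2$-singleton.*

(b) *$x$ is constructible from a small $\Pi^1_2$-singleton.*

(c) *$x$ is small and $\Delta^1_2(0^\#)$.*

**Corollary 2.** (a) *If $a$ is a nonconstructible $\Delta^1_2(0^\#)$ real, then $0^\#\le_T a\oplus R$ for some small $\Pi^1_2$-singleton $R$.*

(b) *The ordinals $\omega_1^{L[R]}$, for $R$ a small $\Pi^1_2$-singleton, are cofinal in $\delta^1_2(0^\#)$.*

(c) *Some small $\Pi^1_2$-singleton is not class-generic over $L$, in the sense of Friedman [94].*

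(d) *There is a $\Pi^1_2$ set of reals $<_L0^\#$ such that every real $<_L0^\#$ is recursive in one of its members.*

**Theorem 3.** *If $\alpha$ is countable in $L[0^\#]$, then there is an $L$-forcing with a unique generic $G$ such that $\alpha$ is countable in $L[G]$.*

The principle behind these results is the following.

**Theorem 4.** *The following are equivalent for a set $\mathcal A$ of small reals.*

(a) *$\mathcal A$ is $\Sigma^1_2(0^\#)$.*

(b) *For some $\Pi^1_2$ relation $B$, $x\in\mathcal A$ iff $B(x,R)$ holds for some $R$ with $x\oplus R$ small.*

(c) *$\mathcal A$ is the domain of a function $f$ with $\Pi^1_2$ graph such that $x\oplus f(x)$ is always small and in $L[x,0^\#]$.*

Set forcing will reduce Theorem 4 to the case of a closed condition on a sharp. That case is handled by class forcing.

**Theorem 5.** *For each $\Pi^0_1$ set $K\subseteq2^\omega$ there are a $\Pi^1_2$ formula $\psi(y,R)$ and a forcing $P^y$, uniformly definable over $L[y]$, such that the following hold whenever $y^\#$ exists.*

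(a) *If $y^\#\notin K$, then $\psi(y,\cdot)$ has no solution and $P^y$ has no generic.*

(b) *If $y^\#\in K$, then $\psi(y,\cdot)$ has exactly one solution $R$, and $P^y$ has exactly one generic. The generic extension is $L[y,R]$, it has the same cofinalities as $L[y]$, and $R\le_Ty^\#$.*

**Remark.** The case $y=0$, $K=2^\omega$ is essentially the theorem of Friedman [90], and from that paper we take the plan of killing wrong guesses at indiscernibles by means of the Recursion Theorem. Our forcing is a form of Jensen coding (Beller–Jensen–Welch [82]) with David's trick (David [82]). The use of theories of Skolem hulls as codes follows Friedman [97]. We give the construction in full and quote no coding theorem.

**Proof of Theorem 5.** During this proof $L$ means $L[y]$, with $y$ as a predicate, and $I$ is its class of Silver indiscernibles. Cardinals and power sets are those of $L$. Cardinals are infinite, and $\omega$ counts as a non-limit cardinal. Tuples are finite sequences, so tuples of different lengths are distinct.

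Fix a recursive tree whose branches form $K$. Fix also a Turing functional $\Phi$, which will be chosen at the end, independently of $y$. The real $R$ will be $\Phi^{y^\#}$. To each $s\in2^{<\omega}$ we attach a forcing whose generic certifies that $y^\#\in K$ and that $s$ agrees with $\Phi^{y^\#}$. The real $R$ will code these generics for all $s\subseteq R$.

List the formulas so that the $n$th has its free variables among the first $n$, and let $y^\#(n)$ be its truth value on indiscernibles. A tuple $\alpha_0<\dots<\alpha_k$ *guesses* the string $\sigma\in2^k$, where $\sigma(n)$ is the truth value of the $n$th formula at $\alpha_0,\dots,\alpha_{n-1}$ in $L_{\alpha_k}$. Tuples from $I$ guess $y^\#\restriction k$. We say that $s$ *rejects* the tuple if $\sigma$ is not on the tree, or if for some $n<|s|$ the computation $\Phi^\sigma(n)$ halts within $k$ steps with a value other than $s(n)$.

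**Definition.** The string $s$ is *true* if it rejects no tuple from $I$. Equivalently, $y^\#\in K$ and no convergent value of $\Phi^{y^\#}$ contradicts $s$. A set of ordinals $Z\in L$ is *$s$-bad* if, for some $k$, $s$ rejects all increasing $(k+1)$-tuples from $Z$. A set $Y$ of cardinals is *$s$-null* if there is a sequence $\langle Z_\tau\rangle\in L$ of $s$-bad sets such that each $\alpha\in Y$ lies in $Z_\tau$ for some $\tau<\alpha$.

Finite sets are $s$-null. As cardinals are closed under pairing, the $s$-null sets are closed under finite unions and under diagonal unions of sequences in $L$.

**Lemma 6.** (a) *If $s$ is not true and $\kappa\in I$, then some $s$-bad $Z\subseteq\kappa$ contains $I\cap\kappa$.*

(b) *Suppose $s$ is true, $i<\kappa$ are in $I$, and $I\cap(i,\kappa)$ is infinite. Then $i$ lies in no $s$-null set definable from members of $I-\kappa$.*

*Proof.* (a) Fix $k$ such that $s$ rejects the $(k+1)$-tuples from $I$. Call $a\subseteq\kappa$, $|a|\le k+1$, *doomed* if $s$ rejects $a$ followed by the first $k+1-|a|$ members of $I-\kappa$. Thus $\emptyset$ is doomed. Let $Z$ consist of those $\alpha<\kappa$ such that $a\cup\{\alpha\}$ is doomed whenever $a\subseteq\alpha$ is doomed and $|a|\le k$. Then $Z$ is $s$-bad, and it contains $I\cap\kappa$ by indiscernibility.

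(b) Take the least sequence $\langle Z_\tau\rangle$ witnessing that the set is null. If $i\in Z_\tau$ with $\tau<i$, then $I\cap[i,\kappa)\subseteq Z_\tau$ by indiscernibility. So $s$ rejects a tuple from $I$. $\dashv$

Next we describe the decoding.

**Definition.** A *level* is a limit ordinal $\beta>\omega$ such that $L_\beta$ has no largest cardinal. We write $\gamma^{+\beta}$ for $\gamma^+$ of $L_\beta$. Let $\gamma$ be a cardinal.

A *$\gamma$-node* is a pair $\nu=\langle\beta,a\rangle$ such that $\beta>\gamma$ is a level and $L_\beta$ is the Skolem hull of $\gamma\cup\{a\}$ in $L_\beta$. Its *height* is $\mathrm{ht}(\nu)=\gamma^{+\beta}$. For a successor cardinal $\delta<\gamma$, let $\nu|\delta$ be the $\delta$-node obtained by collapsing the hull of $\delta\cup\{a\}$.

For $z\in L_{\gamma^{++}}$, let $\mathrm{code}_\gamma(z)$ be the $<_L$-least subset of $\gamma^+$ coding $z$. The node $\nu$ *claims* $z$ if $a$ is a tuple whose first term contains the pair $(\gamma,\mathrm{code}_\gamma(z)\cap\mathrm{ht}(\nu))$.

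A *$\gamma$-entry* is a triple $\langle\xi,\mu,\mu'\rangle$ with $\mu,\mu'<\gamma\le\xi<\gamma^+$. For a set $X$ put $X[\xi]=\{(\mu,\mu'):\langle\xi,\mu,\mu'\rangle\in X\}$.

We shall use three simple facts. In the first two, $\lambda$ is a limit cardinal, $\nu=\langle\beta,a\rangle$ is a $\lambda$-node, and $\delta$ ranges over successor cardinals below $\lambda$.

(F1) If $g\in L_\beta$ and $g(\delta)\in L_{\delta^+}$ for all $\delta$, then $g(\delta)\in L_{\mathrm{ht}(\nu|\delta)}$ for all large $\delta$. Indeed, $g$ and $\delta$ then lie in the hull of $\delta\cup\{a\}$. This applies to $g(\delta)=\nu'|\delta$ for any $\lambda$-node $\nu'\in L_\beta$.

(F2) The node $\nu$ is determined by unboundedly many of the $\nu|\delta$, since these determine the theory of $(L_\beta,a)$ with parameters below $\lambda$.

(F3) If $L_{\beta'+\omega}$ contains a map of $\gamma$ onto $L_{\beta'}$, then every level $\beta>\beta'$ has $\gamma^{+\beta}>\beta'+\omega$. This applies when $\langle\beta',a\rangle$ is a $\gamma$-node, since the satisfaction relation of $L_{\beta'}$ is in $L_{\beta'+\omega}$.

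**Definition.** Let $\beta$ be a level or $\infty$, let $\gamma$ be a cardinal of $L_\beta$, and suppose sets $G_\delta$ $(\delta\le\gamma)$ and $F_\delta$ $(\delta<\gamma)$ are given. The *reading along $\beta$ from $\gamma$* is the following sequence, where all notions are interpreted in $L_\beta$.

- $X_\delta=G_\delta$ for $\delta<\gamma$, and $X_\gamma=G_\gamma\cap L_{\gamma^+}$.
- For $\delta\ge\gamma$, $X_{\delta^+}$ is the set of $z\in L_{\delta^{++}}$ such that, for some $\eta<\delta^+$, every $\delta$-node in $X_\delta-L_\eta$ claims $z$.
- For limit $\lambda>\gamma$, $X_\lambda$ is the set of $\lambda$-nodes $\nu$ with $\nu|\delta\in X_\delta$ for all large successor $\delta<\lambda$.

The level $\beta$ is *$s$-acceptable at $\gamma$* if one of the following holds, cardinals again being those of $L_\beta$.

(O) There are a cardinal $\delta\ge\gamma$ and a wellfounded relation $C$ on $\delta$ of height at least $\beta$, displayed as follows. If $\delta$ is non-limit, $C=X_\delta[\xi]$ for some $\xi$. If $\delta$ is limit, there is $g\in L_\beta$ with $C\cap(\delta'\times\delta')=X_{\delta'}[g(\delta')]$ for all large successor $\delta'<\delta$.

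(K) For each limit cardinal $\kappa\ge\gamma$ and each $s$-bad $Z\subseteq\kappa$ in $L_\beta$, there is $w\subseteq\kappa$ in $X_{\kappa^+}$ such that, for all cardinals $\alpha\in Z$ above some ordinal less than $\kappa$,
$$w\cap\alpha\notin X_{\alpha^+}\ \text{ if }\kappa>\gamma,\qquad w\cap\alpha\in F_\alpha\ \text{ if }\kappa=\gamma.$$

Alternative (O) shows that $\beta$ is not really a cardinal. Alternative (K) kills the bad sets by a failure of reflection.

For $z\in L_{\omega_1}$, let $b(s,z)\subseteq\omega$ be the set of codes of finite initial segments of the least real coding $(s,z)$. These sets are almost disjoint. Let $\psi(y,R)$ say:

> For every $s\subseteq R$, every level countable in $V$ is $s$-acceptable at $\omega$, where $G_\omega=\{z:R\cap b(s,z)\text{ is finite}\}$.

Acceptability of $\beta$ is computed correctly by any transitive model of ZF$^-$ containing $y,R,\beta$. So $\psi$ is $\Pi^1_2$, and by Löwenheim–Skolem it implies the same statement for all levels.

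**Lemma 7.** *If $\psi(y,R)$, then every $s\subseteq R$ is true.*

*Proof.* Suppose $s\subseteq R$ is not true. Put $\kappa=\omega_1^V$ and $\theta=\aleph_\omega^V$, and take $Z$ from Lemma 6(a). The reading along $\theta$ cannot satisfy (O). So let $w\in X_{\kappa^+}$ witness (K) for $Z$, with bound $\rho<\kappa$.

In $V$ take a countable elementary submodel of $H_{\theta^+}$ containing $y^\#,R,w,\rho$. Let $\alpha,\bar\theta$ be the images of $\kappa,\theta$ under its collapse. The models generated by $y^\#$ are absolute, so $\alpha,\bar\theta\in I$. In particular $\bar\theta$ is a cardinal of $L$, and the reading along $\bar\theta$ is an initial segment of the reading along $\theta$. By elementarity $w\cap\alpha\in X_{\alpha^+}$. But $\rho<\alpha\in Z$, a contradiction. $\dashv$

Now we define the forcing attached to $s$.

**Definition.** An *$s$-condition* $p\in L$ assigns to each cardinal $\gamma$ a quadruple $p(\gamma)=(\eta_\gamma,G_\gamma,S_\gamma,F_\gamma)$ as follows.

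1. If $\gamma$ is non-limit, $\eta_\gamma\in[\gamma,\gamma^+)$ is a limit ordinal, and $G_\gamma\subseteq L_{\eta_\gamma}$ consists of $\gamma$-nodes and $\gamma$-entries.
2. If $\lambda$ is limit, $\eta_\lambda$ is the least limit ordinal $\eta>\lambda$ with $\langle\eta_\delta:\delta<\lambda\text{ non-limit}\rangle\in L_\eta$. Also $G_\lambda$ is the set of $\lambda$-nodes $\nu$ with $\nu|\delta\in G_\delta$ for all large successor $\delta<\lambda$.
3. $S_\gamma\subseteq G_{\gamma^+}\cup\mathcal P(\gamma)$ and $F_\gamma\subseteq\mathcal P(\gamma)$ are disjoint sets of size at most $\gamma$.
4. $\{\gamma:S_\gamma\ne\emptyset\}$ is nonstationary in every inaccessible, and $\{\gamma:F_\gamma\ne\emptyset\}$ is $s$-null.
5. Every level $\beta>\gamma$ with $\gamma^{+\beta}\le\eta_\gamma$ is $s$-acceptable at $\gamma$.

We require $p(\gamma)$ to be *trivial* for all large $\gamma$, and we identify $p$ with its nontrivial part. Trivial means that the three sets are empty and that $\eta_\gamma$ is $\gamma$ (non-limit case) or $\gamma+\omega$ (limit case). By (F1), $G_\lambda\subseteq L_{\eta_\lambda}$ holds for limit $\lambda$ too.

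Write $q(\gamma)\le p(\gamma)$ if
$$\eta^q_\gamma\ge\eta^p_\gamma,\qquad G^q_\gamma\cap L_{\eta^p_\gamma}=G^p_\gamma,\qquad S^q_\gamma\supseteq S^p_\gamma,\qquad F^q_\gamma\supseteq F^p_\gamma,$$
and every node in $G^q_\gamma-G^p_\gamma$ claims every member of $S^p_\gamma$. Write $q\le p$ if this holds for all $\gamma$.

Thus $S_\gamma$ lists objects which will be read into $X_{\gamma^+}$, and $F_\gamma$ lists objects which will not. We make three observations.

*Gluing.* Clauses 2 and 5 at a limit cardinal depend only on a tail of the earlier coordinates, and clause 5 at a non-limit cardinal does not depend on them at all. So we may change finitely many of the sets $S_\gamma,F_\gamma$, subject to clause 3. Also, if $p,q$ are conditions and $S^p_\delta\subseteq G^q_{\delta^+}\cup\mathcal P(\delta)$, then $p$ up to $\delta$ followed by $q$ from $\delta^+$ on is a condition.

*Persistence.* An instance of clause 5 for $p$ remains true for any sequence extending $p$ coordinatewise. For the reading from $\gamma$ on is unchanged, nonempty sets $G_\delta[\xi]$ are unchanged, and the $F_\alpha$ only grow.

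*Support.* Suppose $\theta$ is a limit cardinal, $\gamma\cup\{p\}\subseteq H\prec L_\theta$, and $S^p_\gamma\neq\emptyset$. Then $\gamma\in H$. Otherwise the least $\kappa\in H$ above $\gamma$ is inaccessible, and $\gamma$ lies in every CUB subset of $\kappa$ belonging to $H$, against clause 4.

Conditions will be extended in the following way. Given an $s$-condition $p$ and $d\in L$, put
$$a=\langle M,p,d\rangle,\qquad M=\{(\gamma,\mathrm{code}_\gamma(z)):z\in G^p_{\gamma^+}\cup S^p_\gamma\}.$$
Let $\theta$ be a limit cardinal with $a\in L_\theta$ such that no $\gamma<\theta$ satisfies $a\in L_\gamma\prec L_\theta$. For cardinals $\gamma<\theta$, let $H(\gamma)$ be the hull of $\gamma\cup\{a\}$ in $L_\theta$. Its collapse, with the image of $a$, is a $\gamma$-node $\nu_\gamma=\langle\beta_\gamma,a_\gamma\rangle$.

**Lemma 8.** *For $\zeta<\theta$ there is a uniformly defined $s$-condition $q=\mathrm{Ext}(p,\zeta,d,\theta)\le p$, equal to $p$ outside $(\zeta,\theta)$, such that for all cardinals $\gamma\in(\zeta,\theta)$:*

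(a) *$\nu_\gamma\in G^q_\gamma$ and $\eta^q_\gamma=\beta_\gamma+\omega$. Moreover $\beta_\gamma\ge\eta^{p'}_\gamma$ for every condition $p'\in H(\gamma)$.*

(b) *If $\gamma,z\in H(\gamma)$ and $z\in L_{\gamma^{++}}$, then $\nu_\gamma$ claims $z$ iff $z\in G^p_{\gamma^+}\cup S^p_\gamma$. In that case $z\in S^q_\gamma$.*

(c) *If $\kappa\ge\gamma$ is a limit cardinal, $Z\subseteq\kappa$ is $s$-bad and $\kappa,Z\in H(\gamma)$, then some $w\subseteq\kappa$ in $S^q_\kappa$ has $w\cap\alpha\in F^q_\alpha$ for all cardinals $\alpha\in Z$ above some ordinal less than $\kappa$.*

*Proof.* Code the Skolem terms in $a$ and ordinal parameters by ordinals, so that each cardinal $\gamma$ is the set of codes of terms with parameters below $\gamma$. Let $C$ be the set of pairs of codes whose values in $L_\theta$ are ordinals, the first less than the second. Then $C_\gamma=C\cap(\gamma\times\gamma)$ is wellfounded of height $\beta_\gamma$, and it lies in $L_{\beta_\gamma+\omega}-L_{\beta_\gamma}$. So if $\gamma\in H(\gamma)$, then $C_\gamma\notin H(\gamma)$.

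Consider the codes $\tau$ whose value is a pair $(\kappa_\tau,Z_\tau)$, with $\kappa_\tau>\max(\tau,\zeta)$ a limit cardinal and $Z_\tau\subseteq\kappa_\tau$ $s$-bad. Let $w_\tau\subseteq\kappa_\tau$ code $C_{\kappa_\tau}$ on the even ordinals, by Gödel pairing, and have $2\tau+1$ as its only odd member. For $\gamma\in(\zeta,\theta)$ change $p(\gamma)$ as follows.

- Raise $\eta_\gamma$ to $\beta_\gamma+\omega$ and add $\nu_\gamma$ to $G_\gamma$. If $\gamma$ is non-limit, also add the entries $\langle\eta^p_\gamma,\mu,\mu'\rangle$ for $(\mu,\mu')\in C_\gamma$.
- If $\gamma\in H(\gamma)$, add to $S_\gamma$ the members of $G^p_{\gamma^+}\cap H(\gamma)$ and all $w_\tau$ with $\kappa_\tau=\gamma$.
- Add to $F_\gamma$ all $w_\tau\cap\gamma$ with $\tau<\gamma\in Z_\tau$.

For the inequality in (a), if $\gamma\in H(\gamma)$ then $\eta^{p'}_\gamma\in H(\gamma)\cap\gamma^+$. Otherwise $\gamma$ is a limit cardinal, and the collapse of $p'$ agrees with $p'$ below $\gamma$, so the sequence in clause 2 lies in $L_{\beta_\gamma}$. Part (b) holds because distinct subsets of $\gamma^+$ in $H(\gamma)$ differ below $H(\gamma)\cap\gamma^+=\mathrm{ht}(\nu_\gamma)$. Part (c) is immediate. By Support and (b), $\nu_\gamma$ claims all of $S^p_\gamma$. So $q$ extends $p$ coordinatewise. We check the remaining clauses.

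*Clause 2.* Let $\lambda\in(\zeta,\theta)$ be a limit cardinal. We have $\nu_\lambda|\delta=\nu_\delta$ for successor $\delta\in(\zeta,\lambda)$. So by (F2), $\nu_\lambda$ is the only new node required in $G_\lambda$. The new sequence of $\eta_\delta$'s is computed from $C_\lambda$, so it is in $L_{\beta_\lambda+\omega}$, and by (F1) it is not in $L_{\beta_\lambda}$. For $\lambda\ge\theta$ this sequence is in $L_{\lambda+\omega}$, so the trivial value is correct.

*Clause 3.* If $S^q_\gamma\ne\emptyset$, then $\gamma\in H(\gamma)$ and $S^p_\gamma,F^p_\gamma\subseteq H(\gamma)$. Each new subset of $\gamma$ codes $C_\gamma$, so it differs from the old ones. A new $w_\tau\in S_\gamma$ differs from a new $w_{\tau'}\cap\gamma\in F_\gamma$, as $\kappa_\tau=\gamma<\kappa_{\tau'}$ gives $\tau\ne\tau'$.

*Clause 4.* Sending $\gamma\in H(\gamma)$ to its least code is regressive and injective. The new support of $F$ is covered by the diagonal union of the $Z_\tau$.

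*Clause 5.* By Persistence, suppose $\eta^p_\gamma<\gamma^{+\beta}\le\beta_\gamma+\omega$. Then $\beta\le\beta_\gamma$ by (F3), and $C_\gamma$ witnesses (O). In the non-limit case use $\xi=\eta^p_\gamma$. In the limit case use $g(\delta)=\eta^p_\delta$, noting that $g\in L_{\eta^p_\gamma}\subseteq L_\beta$. $\dashv$

The next lemma will serve both for limits of conditions and for generics.

**Lemma 9.** *Let $\gamma$ be a cardinal, let $\gamma\subseteq N\prec L$ (possibly $N=L$), and let $\pi:L_{\beta^*}\cong N$. Let $\mathcal F\subseteq N$ be a nonempty directed family of $s$-conditions with the following property.*

$(*)$ *For all $p\in\mathcal F$ and $z\in N$ there is $\mathrm{Ext}(p',\zeta,d,\theta)\in\mathcal F$ with $p'\le p$, $\zeta<\gamma<\theta$ and $p',d,\theta\in N$, whose hull $H(\gamma)$ contains $z$.*

*Let $G_\delta,S_\delta,F_\delta$ be the unions over $\mathcal F$. Then every level $\beta\le\beta^*$ with $\gamma^{+\beta}=\gamma^{+\beta^*}$ is $s$-acceptable at $\gamma$.*

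*Proof.* Put $Y_{\delta^+}=G_{\delta^+}\cup S_\delta$, and $Y_\lambda=G_\lambda$ for limit $\lambda$.

**Claim.** *The reading along $\beta^*$ is $X_\gamma=\pi^{-1}[G_{\pi(\gamma)}]$ and $X_\delta=\pi^{-1}[Y_{\pi(\delta)}]$ for $\delta>\gamma$.*

*Proof of Claim.* If $\pi(\gamma)=\gamma$, the first equation holds because $N\cap L_{\gamma^+}$ is transitive. Otherwise $\gamma$ is a limit cardinal. Since $\pi$ is the identity on $L_\gamma$, clause 2 and elementarity give $\nu\in G^p_\gamma\leftrightarrow\pi(\nu)\in G^p_{\pi(\gamma)}$ for $p\in\mathcal F$ and $\nu\in L_{\beta^*}$.

We continue by induction, working in $N$. For the successor step let $\delta\in N$, $\delta\ge\gamma$, and $z\in N\cap L_{\delta^{++}}$. If $z\in Y_{\delta^+}$, then $z\in S^p_\delta$ for some $p\in\mathcal F$, by $(*)$ and Lemma 8(b). All nodes of $G_\delta$ outside $L_{\eta^p_\delta}$ then claim $z$, and $\eta^p_\delta\in N$. If $z\notin Y_{\delta^+}$ and $\eta\in N\cap\delta^+$, apply $(*)$ to $(\delta,z,\eta)$. The resulting $\nu_\delta$ lies in $N\cap G_\delta-L_\eta$ and does not claim $z$.

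For the limit step let $\nu\in N$ be a $\lambda$-node, with $\lambda\in N$, and let $q$ be given by $(*)$ for $(\lambda,\nu)$. Then $\nu\in L_{\eta^q_\lambda}$, and $\nu|\delta\in L_{\eta^q_\delta}$ for all successor $\delta\in[\gamma,\lambda)$. So for these objects membership in $G$ is the same as membership in $G^q$. Now use clause 2 for $q$ and elementarity. This proves the Claim.

It follows that $\beta^*$ satisfies (K). Given $\kappa$ and $Z$, apply $(*)$ and Lemma 8(c) to $\pi(\kappa),\pi(Z)$, choosing $w$ and the bound in $N$. Then $\pi^{-1}(w)$ is as required. For $\kappa>\gamma$ use $F_\alpha\cap Y_{\alpha^+}=\emptyset$, and for $\kappa=\gamma$ use $\pi^{-1}(w)=w\cap\gamma$. This also handles those $\beta<\beta^*$ which are cardinals of $L_{\beta^*}$.

For any other $\beta$, let $\delta$ be its cardinality in $L_{\beta^*}$, so that $\gamma<\delta<\beta$. The reading along $\beta$ agrees with $X$ below $\delta$, and at $\delta$ it is $X_\delta\cap L_{\delta^{+\beta}}$. Choose $p\in\mathcal F$ with $\eta^p_{\pi(\delta)}>\pi(\beta)$, and put $\bar p=\pi^{-1}(p)$. By clause 5 and elementarity, $\beta$ is acceptable at $\delta$ for $\bar p$.

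By the Claim, the reading for $\bar p$ has the same nodes and entries at $\delta$ as ours, so the two agree above $\delta$. Also, between $\gamma$ and $\delta$, each nonempty $G^{\bar p}_{\delta'}[\xi]$ equals $X_{\delta'}[\xi]$. So if $\bar p$ gives (O), then (O) holds for us. Otherwise $\bar p$ gives our (K) for $\kappa>\delta$. It gives (K) for $\kappa=\delta$ too, since $F^{\bar p}_\alpha\cap X_{\alpha^+}=\emptyset$ for $\gamma\le\alpha<\delta$. For $\kappa<\delta$, (K) is inherited from $\beta^*$. $\dashv$

We now put the strings $s$ together.

**Definition.** An *array* is a sequence $\vec p=\langle p^s:s\in2^{<\omega}\rangle\in L$ in which each $p^s$ is an $s$-condition. Arrays are ordered termwise. The forcing $P=P^y$ consists of the triples $t=(r,A,\vec p)$ where $r\in2^{<\omega}$, $\vec p$ is an array, and $A$ is a finite set of pairs $(s,z)$ with $s\subseteq r$ and $z\in G^{p^s}_\omega$. We write $r^t,A^t,t^s$ for $r,A,p^s$.

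Put $(r',A')\le(r,A)$ if $r'\supseteq r$, $A'\supseteq A$, and $r'$ has no new $1$ in any $b(s,z)$ with $(s,z)\in A$. A string $s$ is *live* for $t$ if $s\subseteq r$ or $(s,A)\le(r,A)$. Put $t'\le t$ if $(r^{t'},A^{t'})\le(r^t,A^t)$ and $t'^s\le t^s$ for every $s$ live for $t'$. This is transitive, since a string live for $t'$ is live for $t$.

Let $\gamma$ be a non-limit cardinal.

- $t'\le_\gamma t$ means that the requirements for $t'\le t$ hold, except perhaps at coordinates $\ge\gamma$.
- An array $\vec u$ *absorbs $t$ from $\gamma$* if $u^s(\delta)\le t^s(\delta)$ for all $\delta\ge\gamma$ and all $s$ live for $t$.
- The *$\omega$-stem* of $t$ is $r^t$. The *$\delta^+$-stem* consists of $r^t$, $A^t$ and the coordinates $\le\delta$ of all the $t^s$, with $S_\delta$ replaced by $S_\delta\cap\mathcal P(\delta)$. Thus the $\gamma$-stem is in $L_\gamma$.

Given an array $\vec p_0$ and a parameter $a\in L$, define the *fusion* $\langle\vec p_\zeta:\zeta\in\mathrm{ORD}\rangle$ as follows. At stage $\zeta$ let $\gamma$ be the least cardinal greater than $\zeta$. Using $<_L$, let the stages belonging to $\gamma$ list all triples $(\varphi,z,\sigma)\in L_\gamma$ with $\varphi$ a formula. Let $e_\zeta$ be the least $e\in P$, if there is one, such that:

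- $L\models\varphi(e,z,a)$ and $e$ has $\gamma$-stem $\sigma$;
- $e^s(\delta)\le p^s_\zeta(\delta)$ for all $\delta\ge\gamma$ and all $s$ live for $e$.

For the $s$ live for $e_\zeta$, replace $p^s_\zeta$ by $e^s_\zeta$ from $\gamma$ on. By Gluing this gives an array $\vec p{\,}'_\zeta\le\vec p_\zeta$. If there is no $e_\zeta$, let $\vec p{\,}'_\zeta=\vec p_\zeta$. Let $d_\zeta$ record $a$ and the whole construction so far, and let $\theta_\zeta$ be least with $d_\zeta\in L_{\theta_\zeta}\prec L$. Put
$$p^s_{\zeta+1}=\mathrm{Ext}(p'^s_\zeta,\zeta,d_\zeta,\theta_\zeta).$$
At limit stages take the unions of the $G_\gamma,S_\gamma,F_\gamma$ and, for non-limit $\gamma$, the suprema of the $\eta_\gamma$. Define the $\eta_\lambda$ by clause 2. Note that coordinate $\gamma$ changes only at stages less than $\gamma$.

**Lemma 10.** *The fusion is a descending sequence of arrays.*

*Proof.* Let $\xi$ be a limit stage, fix $s$, and write $p_\zeta$ for $p^s_\zeta$. Put $\theta=\sup_{\zeta<\xi}\theta_\zeta$. Then $L_\theta\prec L$, and the construction before stage $\xi$ is the construction as carried out in $L_\theta$. It is therefore definable from the satisfaction relation of $L_\theta$ and lies in $L_{\theta+\omega}$. So the coordinates $\ge\theta$ are trivial and satisfy clause 2. Clause 3 is clear, and clause 4 holds by taking diagonal unions. At $\gamma<\xi$ the other clauses are inherited from $p_\gamma$.

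Suppose $\xi\le\gamma<\theta$. Let $N$ be the increasing union of the hulls of $\gamma\cup\{d_\zeta\}$, $\zeta<\xi$, and let $\pi:L_{\beta^*}\cong N$. Then $\mathcal F=\{p_\zeta:\zeta<\xi\}$ satisfies $(*)$.

The model $L_{\beta^*}$ is the union of the elementary chain of the $L_{\pi^{-1}(\theta_\zeta)}$. By elementarity, the $\pi^{-1}(d_\zeta)$ result from carrying out the same construction in $L_{\beta^*}$, starting from $\pi^{-1}(a)$ and $\pi^{-1}(\vec p_0)$. So their sequence is in $L_{\beta^*+\omega}$. Hence so is a map of $\gamma$ onto $L_{\beta^*}$.

For large $\zeta$ let $L_{\beta_\zeta}$ be the collapse of the $\zeta$th hull. It has size $\gamma$ in $L_{\beta^*}$, and every subset of $\gamma$ in $L_{\beta^*}$ lies in some $L_{\beta_\zeta}$. Therefore
$$\gamma^{+\beta^*}=\sup_{\zeta<\xi}\beta_\zeta=\sup_{\zeta<\xi}\eta_\gamma^{p_\zeta}.$$
This gives clause 1 if $\gamma$ is non-limit.

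If $\gamma$ is limit, then $\pi^{-1}(p_\zeta)$ agrees with $p_\zeta$ below $\gamma$, so $\eta^{p_\xi}_\gamma\le\beta^*+\omega$. Suppose $\nu=\langle\beta,a'\rangle$ is a $\gamma$-node with $\nu|\delta\in G^{p_\xi}_\delta$ for all large $\delta$. By (F1), $\beta\le\beta^*$. Equality is impossible, since $\gamma\cup\{a'\}$ would lie in a proper elementary submodel of $L_{\beta^*}$. So $\beta<\gamma^{+\beta^*}$, and $\nu\in L_{\beta_\zeta}$ for some $\zeta$. By (F1) again, $\nu|\delta\in L_{\eta_\delta^{p_{\zeta+1}}}$ for large $\delta$. Hence $\nu\in G^{p_{\zeta+1}}_\gamma$, which proves clause 2. Applying (F1) to the nodes added at the stages $\zeta$ gives $\eta^{p_\xi}_\gamma\ge\gamma^{+\beta^*}$, so $p_\xi$ extends each $p_\zeta$.

Finally let $\beta$ be a level with $\gamma^{+\beta}\le\eta^{p_\xi}_\gamma$. By (F3), $\beta\le\beta^*$. If $\gamma^{+\beta}<\gamma^{+\beta^*}$, clause 5 holds by Persistence. Otherwise it holds by Lemma 9. $\dashv$

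**Definition.** Let $\gamma$ be non-limit. An array $\vec u$ *reduces $D\subseteq P$ to $\gamma$ over $r$* if the following holds. Whenever $t\in P$, $r\subseteq r^t$, and $t^s(\delta)\le u^s(\delta)$ for all $\delta\le\gamma$ and all $s$ live for $t$, there are $t'\le t$ and $e\in D$ such that $t'\le_\gamma e$ and $\vec u$ absorbs $e$ from $\gamma$.

If in fact $t\le(r,\emptyset,\vec u)$, then $t'\le e$. So in this situation $D$ is predense below $(r,\emptyset,\vec u)$.

**Lemma 11.** *Suppose $D$ is dense below $(r,\emptyset,\vec p_0)$ and is definable from $a$ and a member of $L_\gamma$. Then $\vec p_\gamma$ reduces $D\cap\{e_\zeta:\zeta<\gamma\}$ to $\gamma$ over $r$.*

*Proof.* Given $t$, for each live $s$ replace $S_\gamma$ and the coordinates above $\gamma$ by those of $p^s_\gamma$. By Gluing the result is a condition below $(r,\emptyset,\vec p_\gamma)$. Extend it to $e^*\in D$. At the stage $\zeta$ which treats $D$ and the $\gamma$-stem of $e^*$, the condition $e^*$ is a candidate. So $e=e_\zeta$ exists, has the same stem, and is absorbed by $\vec p_\gamma$ from $\gamma$. In particular $G_\gamma^{e^s}\subseteq G_\gamma^{t^s}$ for $s$ live for both $e$ and $t$.

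If $\gamma=\omega$, let $t'$ consist of $r^e$, $A^e\cup A^t$ and the array of $t$. If $\gamma=\delta^+$, let $t'$ begin with $r^e,A^e$. For live $s$, let $t'^s$ be $e^s$ below $\gamma$, with $S^{t^s}_\delta$ added to $S_\delta$, followed by $t^s$ from $\gamma$ on. In both cases $t'$ is a condition and $t'\le_\gamma e$. Also $t'\le t$, because $e^*\le_\gamma t$ and $e,e^*$ have the same stem. $\dashv$

**Lemma 12.** *Let $\mathcal G$ be $P$-generic and $R=\bigcup\{r^t:t\in\mathcal G\}$. Then $\psi(y,R)$ holds, $\mathcal G$ is determined by $R$, and $L[\mathcal G]=L[R]$ has the same cofinalities as $L$.*

*Proof.* For $s\subseteq R$ the family $\{t^s:t\in\mathcal G\}$ is directed. By genericity it satisfies $(*)$ with $N=L$ and $\gamma=\omega$. The usual density argument for almost disjoint coding shows that its union $G_\omega$ is $\{z:R\cap b(s,z)\text{ is finite}\}$. So $\psi(y,R)$ follows from Lemma 9 for levels above $\omega_1$, and from clause 5 for the others.

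Let $\delta$ be a cardinal, $\langle D_\alpha:\alpha<\delta\rangle$ a definable sequence of dense classes, and $(r,A,\vec p_0)\in P$. Run the fusion with the parameter defining the sequence. By Lemma 11, each $D_\alpha\cap\{e_\zeta:\zeta<\delta\}$ is predense below $(r,A,\vec p_\delta)$. Thus $P$ is pretame, so it satisfies the forcing theorem and preserves ZF$^-$ (Friedman [00], Chapter 2). Moreover, the range of any new function from $\delta$ to the ordinals is covered by a set of size $\delta$ in $L$. So cofinalities are preserved.

It remains to define $\mathcal G$ from $R$. For $s\subseteq R$ let $X^s$ be the reading of $G_\omega$ along $\infty$. Say that $R$ *obeys* $t$ if $(R\restriction n,A^t)\le(r^t,A^t)$ for all large $n$ and, for all $s\subseteq R$ and $\gamma$, writing $t^s(\gamma)=(\eta,G,S,F)$:

- $G$ is the set of $\gamma$-nodes and $\gamma$-entries in $X^s_\gamma\cap L_\eta$;
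- all other nodes in $X^s_\gamma$ claim all members of $S$, so that $S\subseteq X^s_{\gamma^+}$;
- $F\cap X^s_{\gamma^+}=\emptyset$.

By the Claim in Lemma 9, $R$ obeys every member of $\mathcal G$.

Conversely, suppose $R$ obeys $t$. By Lemma 8(a), densely many $q$ have $|r^q|\ge|r^t|$ and $\eta^{q^s}_\gamma\ge\eta^{t^s}_\gamma$ for all $s,\gamma$. By extending $r^q$ we can also arrange that either $q^s,t^s$ are compatible for all live $s$, or they are incompatible for some $s\subseteq r^q$. For $q\in\mathcal G$ the second case is impossible: as $R$ obeys both conditions, adding the sets $S_\gamma,F_\gamma$ of $t^s$ to those of $q^s$ gives a common extension whenever $s\subseteq R$. In the first case $q$ is compatible with $t$. So $t$ is compatible with every member of $\mathcal G$, and hence $t\in\mathcal G$. $\dashv$

We turn to the construction of a generic. By induction on $n$ we define arrays $\vec q_n(\kappa)$ for $\kappa\in I$. Each will be the value of a Skolem term, depending recursively on $n$ alone, at $\kappa$ and finitely many following indiscernibles.

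Suppose $\vec q_n$ is given. By remarkability, the coordinate $\delta$ of $\vec q_n(\kappa)$ is the same for all $\kappa>\delta$ in $I$. Call it $\vec v_n(\delta)$. For $\kappa\in I$, let $\vec v^{\,*}_n(\kappa)$ be the coordinate $\kappa$ of $\vec q_n(\kappa)$, with each $S_\kappa$ cut down to its intersection with $G_{\kappa^+}^{v^s_n}\cup\mathcal P(\kappa)$. By clause 2, $\vec v^{\,*}_n(\kappa)$ and $\vec v_n(\kappa)$ differ only in $S$ and $F$.

For finite nonempty $J\subseteq I$ with maximum $j$, define $\vec u_n(J)$ as follows. Use $\vec v^{\,*}_n$ at the members of $J$ and $\vec v_n$ at the other coordinates $\le j^{++}$. Empty the sets $S$ at $j^{++}$, and make the later coordinates trivial. By Gluing this is an array. Now let

- $\vec q_0(\kappa)$ be stage $\kappa$ of the fusion from the trivial array, with parameter $\emptyset$;
- $\vec q_{n+1}(\kappa)$ be stage $\kappa$ of the fusion from $\vec u_n(\{\kappa\})$, whose parameter lists $\kappa$ and the next $n$ indiscernibles.

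These fusions can be computed inside $L_j$ for a later $j\in I$, so they are given by terms as required.

Clearly $\vec v_{n+1}\le\vec v_n$ and $\vec v^{\,*}_{n+1}\le\vec v^{\,*}_n$ coordinatewise. For $i\in I$ the set $S_i$ of $v_n^s$ is empty by clause 4, because $i$ lies in every CUB subset of a larger $\kappa\in I$ definable from members of $I-\kappa$. Let $W_n\in L$ be the set of $s$ for which the set $F_i$ of $v^s_n$ is nonempty. It does not depend on $i$, and by Lemma 6(b) it contains no true string. Consequently:

$(**)$ If $m\ge n$, $J'\supseteq J$ and $s\notin W_n$, then $u^s_m(J')\le u^s_n(J)$. In particular this holds for all true $s$.

**Lemma 13.** *Suppose every string comparable with $r$ is true. Let $i_1<\dots<i_{l+1}$ be in $I$, and let $D$ be open dense and definable from $i_1,\dots,i_l$. Then for all large $n$, $\vec u_n(\{i_1,\dots,i_{l+1}\})$ reduces $D$ to $\omega$ over $r$.*

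*Proof.* Replace $D$ by $\{e\in D:r\subseteq r^e\}$. Only true strings now matter, so by $(**)$ reduction persists when $n$ and $J$ increase. Put $\gamma_0=\omega$, $\gamma_k=i_k^+$ and $J_k=\{i_{k+1},\dots,i_{l+1}\}$. We show by downward induction on $k\le l$ that some $\vec u_n(J_k)$ reduces $D$ to $\gamma_k$ over $r$.

For $k=l$ apply Lemma 11 to the fusion from the trivial array. Its stage $\gamma_l$ lies in $L_{i_{l+1}}$ and is extended by $\vec u_0(J_l)$.

Suppose $\vec u=\vec u_n(J_k)$ reduces $D$ to $i^+$, where $i=i_k$, and put $\gamma=\gamma_{k-1}$. Let $E$ be the class of $e\in D$ absorbed by $\vec u$ from $i^+$, and let
$$D'=\{t:t\le_{i^+}e\text{ for some }e\in E\}.$$
The class $D'$ is determined by the set of restrictions of members of $E$ to $r^e,A^e$ and the coordinates $\le i$. This is a subset of $L_{i^{++}}$ definable from $i_1,\dots,i_k$ and larger indiscernibles. By remarkability, for some $m\ge n$, $D'$ is definable from $i_1,\dots,i_k$ and the next $m$ indiscernibles after $i$.

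For true $s$, $u^s_m(\{i\})$ extends $u^s$ at all coordinates $\le i^+$. So $D'$ is dense below $(r,\emptyset,\vec u_m(\{i\}))$. By Lemma 11, $\vec q=\vec q_{m+1}(i)$ reduces $D'$ to $\gamma$ over $r$.

We claim that $\vec u{\,}'=\vec u_{m+1}(J_{k-1})$ reduces $D$ to $\gamma$. It agrees with $\vec q$ below $i$. So, given $t$ as in the definition, there are $t'\le t$, $e'$ and $e\in E$ with $t'\le_\gamma e'\le_{i^+}e$ and with $e'$ absorbed by $\vec q$ from $\gamma$. Form $e''$ from $e'$ by using $u'^s$ from $\gamma$ on for each live $s$. By Gluing this is a condition.

We check that $e''\le e$. Below $i$ this follows from the choice of $e'$. Above $i$ it follows from $(**)$, since $\vec u$ absorbs $e$. At $i$ we have $q^s(i)\le e^s(i)$, and cutting down $S_i$ removes no member of $S^{e^s}_i$, because $G^{e^s}_{i^+}\subseteq G^{v^s_n}_{i^+}$. Hence $e''\in D$. Finally, $\vec u{\,}'$ absorbs $e''$ from $\gamma$, and $t'\le_\gamma e''$. $\dashv$

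We can now choose $\Phi$. Consider the following algorithm with oracle $y^\#$. It produces triples $(r_k,A_k,n_k)$, starting from $(\emptyset,\emptyset,0)$, with the $A_k$ named by Skolem terms.

At step $k$ it asks whether the $k$th formula, with the first $l$ indiscernibles substituted for its $l$ parameters, defines an open dense $D\subseteq P$. If not, nothing changes. If so, let $J$ consist of the first $l+1$ indiscernibles. The algorithm searches for $(r_{k+1},A_{k+1})\le(r_k,A_k)$ and $n_{k+1}\ge n_k$ such that
$$(r_{k+1},A_{k+1},\vec u_{n_{k+1}}(J))\in D.$$
Its output is $\bigcup_kr_k$.

The definition of $P$ and the terms for the $\vec u_n(J)$ depend recursively on an index for $\Phi$, and they do not depend on $y$. By the Recursion Theorem we may take $\Phi$ to be this very algorithm.

Suppose $y^\#\in K$. Then every search succeeds. For if the search at step $k$ failed, $\Phi^{y^\#}$ would be the finite string $r_k$, and so every string comparable with $r_k$ would be true. Take $\vec u=\vec u_n(J)$ from Lemma 13, with $n\ge n_k$, and apply reduction to $t=(r_k,A_k,\vec u)$ to get $t'$ and $e$. Then $(r^{t'},A_k\cup A^e,\vec u)$ is a condition below $e$, so the search succeeds after all.

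Thus $R=\Phi^{y^\#}$ is a real, and all its initial segments are true. Consider the conditions $(r_k,A_k,\vec u_n(J))$ with $n\ge n_k$ and $J$ arbitrary. Every set in $L$ is definable from indiscernibles, and shifting indiscernibles does not move $A_k\in L_{\omega_1}$. So these conditions meet every definable open dense class.

They are also directed. For each $n$, the class of $t$ such that either $r^t$ has an initial segment in $W_n$, or no member of $W_n$ is live for $t$, is open dense. No initial segment of $R$ is in $W_n$. So for large $k$ no member of $W_n$ is live for $(r_k,A_k)$, and $(**)$ applies.

Hence $P$ has a generic, and $\psi(y,R)$ holds by Lemma 12. Conversely, if $\psi(y,R')$ holds, then Lemma 7 gives $y^\#\in K$ and $R'=\Phi^{y^\#}$. By Lemma 12 every generic yields a solution and is determined by it. This proves Theorem 5. $\dashv$

From now on $L$ and $I$ have their usual meanings. For an EM blueprint $T$ and a linear order $X$, let $\Gamma(T,X)$ be the model generated by indiscernibles of type $X$. The next lemma is a form of the analysis in Paris [74] and Harrington–Kechris [77]; compare Lemma 6 of Friedman [98].

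**Lemma 14.** *Every small real has a sharp. There is a $\Sigma^1_2(0^\#)$ relation $\mathrm{Sh}(x,T)$ which implies $T=x^\#$ and which holds of $(x,x^\#)$ for all small $x$. Hence smallness is $\Sigma^1_2(0^\#)$, and $x^\#\in L[x,0^\#]$ for small $x$.*

*Proof.* Let $x$ be small. If $x^\#$ did not exist, two applications of Covering would make $\aleph_\omega$ singular in $L[x]$ and then in $L$, which is false. Let $J$ be the class of indiscernibles for $L[x]$.

An ordinal $i$ is in $I$ iff it is not definable in $L$ from smaller ordinals and large $V$-cardinals. So for a Skolem term $f$ of $L[x]$, the truth of $f(\vec j)\in I$ does not depend on the increasing tuple $\vec j$ from $J$. Treat the first $\omega$ members of $J$ as constants, and let $J^*$ be the rest.

Let $j\in J^*$, let $j'$ be the next member of $J$, and let $i\in I\cap[j,j')$. Write $i=f(\vec a,j,\vec\infty)$ with $\vec a<j<\vec\infty$ from $J$. The value does not depend on $\vec\infty$. We claim that it does not depend on $\vec a$ either. Since $j$ is weakly compact in $L[x]$ and $x$ is small, Kunen's theorem gives $(j^+)^L=(j^+)^{L[x]}$. So by Covering the ordinals $f(\vec b,j,\vec\infty)$, $\vec b<j$, lie in a constructible set of $L$-cardinality $j$. Such a set has only finitely many members in $I-j$. Thus $f$ takes finitely many values as $\vec a$ varies in $J\cap j$. By Ramsey's theorem and indiscernibility it is constant.

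It follows that $I$ consists of a countable initial segment $\Lambda_0$ followed, for each $j\in J^*$, by a copy of a fixed countable wellorder $\Lambda$ of terms $f(j,\vec\infty)$.

Evaluate an ordinal term $t$ of $L[x]$ at an initial segment $\vec j$ of $J^*$. Its value is a term of $L$ applied to members of $\Lambda_0$ and to members of the copies of $\Lambda$ at $\vec j$ and at finitely many later points. By indiscernibility the same equation holds for all $\vec j$ and all choices of the later points. This assignment of terms induces, for each linear order $X$, an order-preserving map from the ordinals of $\Gamma(x^\#,X)$ to those of
$$\Gamma(0^\#,\ \Lambda_0+\Lambda\cdot(X+\omega)).$$

Let $\mathrm{Sh}(x,T)$ say that $T$ is a remarkable EM blueprint for $L[x]$, and that there are countable wellorders $\Lambda_0,\Lambda$ and an assignment of terms inducing such a map from $\Gamma(T,X)$ for every finite $X$. This is $\Sigma^1_2(0^\#)$. It implies the same for every $X$, so $\Gamma(T,X)$ is wellfounded for wellordered $X$, and $T=x^\#$.

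The last two assertions follow, since smallness can be read from $x^\#$, and by Shoenfield absoluteness. $\dashv$

**Proof of Theorem 4.** Clearly (c) implies (b). Lemma 14 shows that (b) implies (a), since both $B(x,R)$ and the smallness of $x\oplus R$ can be read from $(x\oplus R)^\#$.

Assume (a). A witness to $x\in\mathcal A$ may construct $0^\#$, so we cannot adjoin it. Instead we adjoin a set-generic bound for it. By Lemma 14 and Kondô's uniformization theorem, there is a $\Pi^1_1$ relation $U$ such that:

- if $x\in\mathcal A$ there is exactly one $z\in2^\omega$ with $U(0^\#,x,z)$, and otherwise there is none;
- this $z$ has the form $0^\#\oplus x^\#\oplus w$.

Fix linear orders $<_{o,x,z}$ of $\omega$, uniformly recursive in $o,x,z$, which are wellorders exactly when $U(o,x,z)$.

Let $\mathrm{Col}(\alpha)$ add a bijection from $\omega$ to $\alpha$ by finite injections. We identify its generics with the induced wellorders of $\omega$. Let $\mathbb H$ be tree Hechler forcing. Its conditions are the subtrees of $\omega^{<\omega}$ in which each node extending the stem has all but finitely many of its successors.

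We need the rank analysis of Baumgartner–Dordal [85], in the form used by Friedman–Hathaway [21]. Let $D\subseteq\mathbb H$ be open dense. Give rank $0$ to the stems of members of $D$, and rank at most $\rho$ to sequences with infinitely many successors of rank less than $\rho$. Every sequence has a rank, for otherwise the unranked sequences would yield a condition with no extension in $D$. By descending in rank, we can extend any condition into $D$ while keeping the new part of the stem above a given function $h$. Here $h$ need not lie in the ground model.

Suppose $U(0^\#,x,z)$, and let $\rho$ be the order type of $<_{0^\#,x,z}$. From $z$ we compute a copy of $\Gamma(x^\#,\rho+\omega)$ together with its elementary diagram. Let $\alpha$ be the $\rho$th indiscernible for $L[x]$. Meeting the dense sets of this model one at a time, we compute a $\mathrm{Col}(\alpha)$-generic $c$ over $L[x]$. The first $\rho$ indiscernibles give an order-preserving map $h:(\omega,<_{0^\#,x,z})\to(\omega,c)$, also computable from $z$.

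Using the forcing relation and the indiscernibles above $\alpha$, we next compute $(x\oplus c)^\#$. By searching for the extensions provided by the rank analysis, we then compute an $\mathbb H$-generic $g$ over $L[x,c]$ with $g(n)\ge h(n)$ for all $n$. Put $y_x=(x,c,g)$. The procedure is uniform, so $y_x=\Psi^z$ for a fixed Turing functional $\Psi$.

For an arbitrary triple $y=(x,c,g)$ consider the following statement.

$(\dagger)$ There are $z\in2^\omega$ and $h\le g$ such that $h$ is order-preserving from $<_{0^\#,x,z}$ to $c$, and no convergent value of $\Psi^z$ disagrees with $y$.

The pair $(z,h)$ ranges over a compact space, so by König's Lemma $(\dagger)$ is $\Pi^0_1$ in $0^\#$ and $y$. Both of these are uniformly recursive in $y^\#$. So there is a $\Pi^0_1$ set $K$ such that $(\dagger)$ is equivalent to $y^\#\in K$ whenever $y^\#$ exists.

**Claim.** *Suppose $y=(x,c,g)$ has a sharp and $c$ is a wellorder. Then $y^\#\in K$ iff $x\in\mathcal A$ and $y=y_x$.*

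*Proof of Claim.* By construction $y_x$ satisfies $(\dagger)$. Conversely, if $z,h$ witness $(\dagger)$, then $<_{0^\#,x,z}$ is a wellorder, so $U(0^\#,x,z)$. Hence $x\in\mathcal A$ and $\Psi^z$ is total, which gives $y=\Psi^z=y_x$. This proves the Claim.

We must still exclude triples without a sharp. Let $\chi(x,c,g)$ say:

- $c$ is a wellorder, of some type $\alpha$, and is $\mathrm{Col}(\alpha)$-generic over $L[x]$;
- $g$ is $\mathbb H$-generic over $L[x,c]$;
- for each real $u\in L[x]$, the $\Sigma^1_2$ statement $u\ne0^\#$ has a witness in $L_\alpha[x]$.

This is $\Pi^1_2$. For the second item, note that maximal antichains of $\mathbb H$ are countable and that being one is $\Pi^1_1$. If $\chi(y)$ holds then $x$ is small. Then $y$ is small, because set forcing does not add $0^\#$, and so $y^\#$ exists. Also $\chi(y_x)$ holds for $x\in\mathcal A$, since there $\alpha\ge\omega_1^{L[x]}$.

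Let $\psi$ be given by Theorem 5 for $K$, and define
$$f(x)=(c,g,R)\iff\chi(x,c,g)\wedge\psi((x,c,g),R).$$
By the Claim and Theorem 5, this is the $\Pi^1_2$ graph of a function with domain $\mathcal A$.

Let $x\in\mathcal A$ and $y=y_x$. Then $z\in L[x,0^\#]$ by Shoenfield absoluteness, $y\le_Tz$, and $R\le_Ty^\#\in L[y,0^\#]$. So $f(x)\in L[x,0^\#]$. Since $L[y,R]$ has the same cardinals as $L[y]$, it does not contain $y^\#$. Hence it does not contain $0^\#$. $\dashv$

**Proof of Theorem 1.** If (c) holds, apply Theorem 4 to $\mathcal A=\{x\}$. Then $x\oplus f(x)$ is a small $\Pi^1_2$-singleton, which gives (a). Clearly (a) implies (b). If $R$ is a small $\Pi^1_2$-singleton, then $\{R^\#\}$ is $\Sigma^1_2(0^\#)$ by Lemma 14, so $R^\#$ is $\Delta^1_2(0^\#)$. Every real in $L[R]$ is small and recursive in $R^\#$. So (b) implies (c). $\dashv$

**Proof of Corollary 2.** Smallness is $\Sigma^1_2(0^\#)$. So by the $\Sigma^1_2$ basis theorem and Theorem 1, any $\Sigma^1_2(0^\#)$ set with a small member has a member recursive in a small $\Pi^1_2$-singleton.

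(a) Apply this to $\{g:0^\#\le_Ta\oplus g\}$. By the main theorem of Friedman–Hathaway [21], this set contains a real $\mathbb H$-generic over $L$.

(b) For infinite $\alpha<\delta^1_2(0^\#)$, apply it to the set of wellorders of $\omega$ of type $\alpha$. Conversely, $\omega_1^{L[R]}$ is recursive in $R^\#$, which is $\Delta^1_2(0^\#)$.

(c) Friedman [94] constructs a small $x$ such that, for every $L$-amenable $A$, satisfaction for $\langle L,A\rangle$ is definable over $\langle L[x],A\rangle$. That paper also shows that no real with this property lies in a generic extension of $L$. By indiscernibility the property is equivalent to the corresponding statement about $L_j[x]$ and the constructible $A\subseteq j$, where $j$ is an indiscernible for $L[x]$. So it can be read from $x^\#$, and the small reals having it form a $\Sigma^1_2(0^\#)$ set. A singleton computing one of them is not generic.

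(d) Apply Theorem 4(c) to the set of small reals of $L[0^\#]$, and take the graph of $f$. $\dashv$

**Proof of Theorem 3.** For each infinite $\beta$ countable in $L[0^\#]$, let $x_\beta$ be the $L[0^\#]$-least wellorder of $\omega$ which is $\mathrm{Col}(\beta)$-generic over $L$. The set $\mathcal A$ of all $x_\beta$ consists of small reals. It is $\Sigma^1_2(0^\#)$, since any level of $L[0^\#]$ which satisfies ZF$^-$ and contains $\beta$ computes $\mathcal P(\beta)\cap L$ correctly.

We may assume that $\alpha$ is infinite. Take $K$ from the proof of Theorem 4 for this $\mathcal A$. Write $y_{x_\alpha}=(x_\alpha,c,g)$, and let $\alpha'$ be the order type of $c$. Consider the $L$-forcing
$$\mathrm{Col}(\alpha)*\mathrm{Col}(\alpha')*\mathbb H*P^{\dot y},$$
where $\dot y$ names the triple added by the first three factors.

A generic for it consists of such a triple $y'=(x',c',g')$ together with a generic for $P^{y'}$. The triple is set-generic over $L$, so it has a sharp. By Theorem 5 and the Claim above, $P^{y'}$ has a generic iff $x'\in\mathcal A$ and $y'=y_{x'}$. As $x'$ has order type $\alpha$, this means $y'=y_{x_\alpha}$. In that case the generic is unique. The first factor makes $\alpha$ countable. $\dashv$

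**Questions.** (a) Can the singletons of Theorem 1 be defined by formulas which provably in ZFC have at most one solution? For a single nonconstructible small real this is asked in Friedman [95], and our method does not settle it.

(b) Theorem 1 identifies the $L$-degrees lying below small $\Pi^1_2$-singletons. Which of them contain one?

(c) Does Theorem 4 have an analogue for $\Pi^1_4$ formulas, with $M_2$ and $M_2^\#$ in place of $L$ and $0^\#$?

## References

Baumgartner–Dordal [85] *Adjoining dominating functions*, Journal of Symbolic Logic **50**.

Beller–Jensen–Welch [82] *Coding the Universe*, Cambridge University Press.

David [82] *A very absolute $\Pi^1_2$ real singleton*, Annals of Mathematical Logic **23**.

Friedman [90] *The $\Pi^1_2$-singleton conjecture*, Journal of the AMS **3**.

Friedman [94] *The genericity conjecture*, Journal of Symbolic Logic **59**; arXiv:math/9211203.

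Friedman [95] *Provable $\Pi^1_2$-singletons*, Proceedings of the AMS **123**; arXiv:math/9302201.

Friedman [97] *Coding without fine structure*, Journal of Symbolic Logic **62**; arXiv:math/9509208.

Friedman [98] *Generic saturation*, Journal of Symbolic Logic **63**.

Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

Friedman–Hathaway [21] *Generic coding with help and amalgamation failure*, Journal of Symbolic Logic **86**; arXiv:1808.10304.

Harrington–Kechris [77] *$\Pi^1_2$ singletons and $0^\#$*, Fundamenta Mathematicae **95**.

Paris [74] *Patterns of indiscernibles*, Bulletin of the London Mathematical Society **6**.
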